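\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand\norm[1]{\left\lVert#1\right\rVert}
\newcommand\abs[1]{\left\lvert#1\right\rvert}
\newcommand\jb[1]{\langle#1\rangle}

\title[Global well-posedness for the fractional cubic NLS]{A short proof of global well-posedness for the fractional cubic NLS on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the periodic cubic Schr\"odinger equation with fractional dispersion
\begin{equation*}
 i\partial_t u+(-\Delta)^\alpha u=-\mu\abs{u}^2u,\qquad \tfrac12<\alpha<1,\quad \mu=\pm1.
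\end{equation*}
Megretski and Skouloudis proved that the defocusing equation is globally well-posed in $H^s(\T)$ for all $s\geq\frac{1-\alpha}{2}$. We give a short proof of their theorem, endpoint and local theory included, which works for both signs. It uses no decoupling, no $L^6$ Strichartz estimate, no rescaled tori and no Littlewood--Paley decomposition. The two ingredients are a weighted count of integers in the level sets of a convex function, and a bound for the multiplier of the modified energy that decays in the largest frequency.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{eq:fNLS}
\begin{cases}
 i\partial_t u+(-\Delta)^\alpha u=-\mu\abs{u}^2u,\\
 u(0)=u_0\in H^s(\T),
\end{cases}\tag{fNLS}
\end{equation}
on $\T=\R/(2\pi\Z)$. Here $\frac12<\alpha<1$, the operator $(-\Delta)^\alpha$ multiplies the $k$-th Fourier coefficient by $\abs{k}^{2\alpha}$, and the equation is defocusing for $\mu=1$ and focusing for $\mu=-1$. Schr\"odinger equations with such dispersion go back to Laskin \cite{Laskin}. Our purpose is to give an elementary proof of global well-posedness for
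\begin{equation*}
 s\geq\sigma:=\frac{1-\alpha}{2}.
\end{equation*}

Let $S(t):=e^{it(-\Delta)^\alpha}$. As usual, a \emph{solution} in $H^s$ on $[0,T]$ is a function in the Bourgain space $X^{s,b}([0,T])\subset C^0([0,T];H^s)$ that satisfies
\begin{equation}\label{eq:duhamel}
 u(t)=S(t)u_0+i\mu\int_0^tS(t-t')\abs{u(t')}^2u(t')\,dt'.
\end{equation}
The space and the exponent $b=b(\alpha)>\frac12$ are specified in \S\ref{sec:2}. The problem is \emph{globally well-posed} if, for every $T>0$, each datum has exactly one solution on $[0,T]$, and the data-to-solution map is locally uniformly continuous from $H^s$ to $C^0([0,T];H^s)$. Negative times follow from the symmetry $u(t)\mapsto\overline{u(-t)}$.

For $\alpha=1$, global well-posedness in $L^2(\T)$ is due to Bourgain \cite{Bourgain}. For $\frac12<\alpha<1$, Demirbas, Erdo\u{g}an and Tzirakis \cite{DET} obtained local solutions for $s>\sigma$ and global ones for $s>\frac{10\alpha+1}{12}$. Cho, Hwang, Kwon and Lee \cite{CHKL} extended the local theory to $s=\sigma$. Megretski and Skouloudis \cite{MS} then proved global well-posedness of the defocusing equation in the whole range $s\geq\sigma$. They also showed that the data-to-solution map is not $C^3$ for $s<\sigma$, a separate result that we do not revisit. For recent work on $\R^2$ and $\R^3$, see \cite{Wang}.

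The proof in \cite{MS} uses the $I$-method with a corrected energy, introduced by Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT-DNLS,CKSTT-KdV}. It is carried out on a large torus. Its local part combines several dyadic bilinear estimates with the interpolation lemma of \cite{CKSTT-multi}. Its bound for the growth of the energy splits into two parameter regimes, and both use an $L^6$ Strichartz estimate that comes from the $\ell^2$ decoupling theorem \cite{BD,Schippa}.

We keep the principle of an almost conserved energy with a quartic correction. From \cite{MS} we also take the form of that correction, the use of Bourgain norms adapted to the time step, and the $L^2\times L^2\times L^\infty\times L^\infty$ splitting, which is applied there to one class of interactions. Three changes shorten the argument.
\begin{enumerate}
\item[(i)] We show that the quartic multiplier decays in its \emph{largest} frequency (Lemma \ref{lem:M4}); the bound in \cite{MS} involves only the third largest. This decay lets us put two factors in $L^\infty$ in \emph{every} six-wave interaction. The $L^6$ estimate and the two regimes are then unnecessary.
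\item[(ii)] We count integers $n$ with the weight $\jb{n}^{\alpha-1}$, the square root of the curvature of the dispersion relation (Lemma \ref{lem:count}). This gives an endpoint bilinear estimate with no frequency localization and with the whole loss on one factor. The trilinear estimate follows in a few lines, for all doubling weights at once, with no dyadic summation or interpolation.
\item[(iii)] We stay on $\T$ and measure the solution in one weighted norm, in which it remains of size $O(1)$. The numerology reduces to the inequality $(2\alpha-1)^2>0$.
\end{enumerate}
Apart from textbook properties of $H^b(\R)$, stated in Lemma \ref{lem:linear}, everything we use is proved below. The result is the main theorem of \cite{MS}, with either sign of the nonlinearity.

\begin{theorem}\label{thm:main}
Let $\frac12<\alpha<1$, $\mu=\pm1$ and $s\geq\frac{1-\alpha}{2}$. Then \eqref{eq:fNLS} is globally well-posed in $H^s(\T)$. For every $T>0$, the data-to-solution map is Lipschitz from bounded subsets of $H^s$ to $C^0([0,T];H^s)$. Moreover, if $\norm{u_0}_{H^\sigma}\leq R$, then
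\begin{equation}\label{eq:poly}
 \norm{u(t)}_{H^\sigma}\leq C(\alpha,R)\,(1+t)^{\frac{\alpha(1-\alpha)}{(2\alpha-1)^2}}\qquad\text{for all }t\geq0.
\end{equation}
\end{theorem}

The weight and the function spaces are set up in \S\ref{sec:2}, the bilinear estimates are proved in \S\ref{sec:3}, and \S\ref{sec:4} contains the proof of Theorem \ref{thm:main}.

\section{Preliminaries and Notation}\label{sec:2}
We write $A\lesssim B$ for $A\leq CB$, and $A\sim B$ if also $B\lesssim A$. Unless stated otherwise, constants depend only on $\alpha$ and on the doubling constant $\kappa$ of the weight in use (see \S\ref{sec:weights}). They never depend on the parameters $N$ and $\delta$. We put $\jb{\xi}:=(1+\xi^2)^{1/2}$ and $\omega(\xi):=\abs{\xi}^{2\alpha}$, and fix
\begin{equation*}
 \theta:=\frac{(2\alpha-1)^2}{\alpha}\in(0,1),\qquad b:=\frac12+\frac\theta8,\qquad \gamma:=2-2b=1-\frac\theta4\in\Big(\frac34,1\Big).
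\end{equation*}
The circle has total measure one, and $f(x)=\sum_k\hat f(k)e^{ikx}$. The multiplier with symbol $a$ is $a(D)$, and $P_{\leq L}$, $P_{>L}$ are the sharp projections onto $\abs k\leq L$, $\abs k>L$. For even $n$, let $\Gamma_n:=\{k\in\Z^n:k_1-k_2+\dots+k_{n-1}-k_n=0\}$ and
\begin{equation*}
 \Lambda_n(a;f_1,\dots,f_n):=\sum_{k\in\Gamma_n}a(k)\,\hat f_1(k_1)\overline{\hat f_2(k_2)}\cdots\hat f_{n-1}(k_{n-1})\overline{\hat f_n(k_n)}.
\end{equation*}
We abbreviate $\Lambda_n(a;f,\dots,f)$ to $\Lambda_n(a;f)$. The entries of $k$, rearranged by decreasing modulus, are denoted by $k_1^\star,\dots,k_n^\star$.

\subsection{Weights}\label{sec:weights}
A \emph{weight} is an even function $q:\Z\to[1,\infty)$, nondecreasing in $\abs k$, such that $q(3k)\leq\kappa q(k)$ for some constant $\kappa$. It defines a space $H^q$ with norm $\norm f_q:=\|q\hat f\|_{\ell^2}$.

Besides $\jb k^s$ we need one more weight, which replaces the $I$-operator. For $N\geq60$, define $K\in[N^{1/2},N]$ by $K^\alpha=N^{\alpha-\sigma}$. Since $2(\alpha-\sigma)=3\alpha-1$,
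\begin{equation}\label{eq:K}
 K^{2\alpha}N^{2\sigma}=N^{2\alpha},\qquad K^2=N^{4\alpha-1-\theta}.
\end{equation}
Set
\begin{gather*}
 \rho(\xi):=\min\Big(1,\frac N{\abs\xi}\Big),\qquad m:=\rho^{\alpha-\sigma},\\
 g(\xi):=\int_0^\xi\omega'(y)m(y)^2\,dy,\qquad w:=(1+K^{-2\alpha}g)^{1/2}.
\end{gather*}
The function $g$ is even and equals $\omega$ on $[-N,N]$. For $\xi\geq N$ we have $g'(\xi)=2\alpha N^{3\alpha-1}\xi^{-\alpha}$. Thus $g'$ is locally absolutely continuous, and
\begin{equation}\label{eq:g}
 g\sim\omega m^2,\qquad \abs{g'}\lesssim N^{2\alpha-1}\rho^\alpha,\qquad \abs{g''}\lesssim\omega''\rho^{3\alpha-1}\quad\text{a.e.}
\end{equation}
The first relation gives $w(k)\sim1+\min\{(\abs k/K)^\alpha,\abs k^\sigma\}$, where the two expressions in the minimum agree at $\abs k=N$. Hence $w$ is a weight with $\kappa$ independent of $N$, and
\begin{equation}\label{eq:w}
 w(k)\lesssim\jb k^\sigma\lesssim K^\sigma w(k)\quad\text{for all }k,\qquad w(k)\sim\jb k^\sigma\quad\text{for }\abs k\geq N/60.
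\end{equation}
It also gives $m(k)/w(k)\lesssim\min\{1,(K/\abs k)^\alpha\}$. As $2\alpha>1$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:l1}
 \sum_km(k)\abs{c_k}\lesssim K^{1/2}\Big(\sum_kw(k)^2\abs{c_k}^2\Big)^{1/2}
\end{equation}
for every sequence $(c_k)$.

\subsection{Function spaces}
To study $u$ on $[0,\delta]$ we consider $v(t)=u(\delta t)$ on $[0,1]$, for which the dispersion relation is $\delta\omega$. Let $\tilde v(\tau,k)$ be the space-time Fourier transform.

\begin{definition}
For a weight $q$, $\beta\in\R$ and $0<\delta\leq1$, the space $X^{q,\beta}_\delta$ is defined by the norm
\begin{equation*}
 \norm v_{X^{q,\beta}_\delta}^2:=\sum_kq(k)^2\int_\R\jb{\tau-\delta\omega(k)}^{2\beta}\abs{\tilde v(\tau,k)}^2d\tau.
\end{equation*}
For $q=\jb k^s$ we write $X^{s,\beta}_\delta$. The space $X^{s,b}([0,T])$ consists of the restrictions to $[0,T]$ of elements of $X^{s,b}_1$.
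\end{definition}

Fix $\eta\in C_c^\infty(\R)$ with $\eta=1$ on $[0,1]$.

\begin{lemma}\label{lem:linear}
The following hold uniformly in $q$ and $0<\delta\leq1$.
\begin{itemize}
\item[(a)] $\sum_kq(k)^2\norm{\tilde v(\cdot,k)}_{L^1}^2\lesssim\norm v_{X^{q,b}_\delta}^2$. In particular $X^{q,b}_\delta$ embeds in $C^0(\R;H^q)$.
\item[(b)] $\big\|\eta(t)\big(S(\delta t)f+\int_0^tS(\delta(t-t'))F(t')\,dt'\big)\big\|_{X^{q,b}_\delta}\lesssim\norm f_q+\norm F_{X^{q,b-1}_\delta}$.
\item[(c)] $\|\one_{[0,1]}(t)v\|_{X^{q,1-b}_\delta}\lesssim\norm v_{X^{q,1-b}_\delta}$.
\item[(d)] If $v\in X^{q,b}_\delta$ and $v(0)=0$, then $\one_{[0,\infty)}(t)v\in X^{q,b}_\delta$.
\item[(e)] $\norm{\eta(t)u(\delta t)}_{X^{q,b}_\delta}\lesssim\norm u_{X^{q,b}_1}$.
\end{itemize}
\end{lemma}
\begin{proof}
The $X^{q,\beta}_\delta$ norm is the weighted $\ell^2$ sum of the $H^\beta(\R)$ norms of the functions $e^{-i\delta t\omega(k)}\hat v(t,k)$. So each claim reduces to a standard fact about a scalar function $h$, valid for $\frac12<b<1$. Part (a) is Cauchy--Schwarz. Part (b) is the inequality $\|\eta\int_0^th\|_{H^b}\lesssim\norm h_{H^{b-1}}$; see \cite[\S2.6]{Tao}. Parts (c) and (d) say that multiplication by the indicator of a half-line is bounded on $H^{1-b}$, and on the functions in $H^b$ that vanish at its endpoint; see \cite[Ch.~1, \S11]{LM}. For (e), the Gagliardo seminorm gives $\norm{\eta(t)h(\delta t)}_{H^b}\lesssim\norm h_{L^\infty}+\delta^{b-1/2}\norm h_{\dot H^b}$.
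\end{proof}

By (d), solutions on adjacent intervals that match at the common endpoint form a solution on the union.

Finally, let $v^\sharp$ be the function whose space-time Fourier transform is $\abs{\tilde v}$. It has the same $X^{q,\beta}_\delta$ norms as $v$. If $\abs{a(k)}\leq\prod_ja_j(k_j)$ on $\Gamma_n$, with $a_j\geq0$, then passing to the Fourier transform in time and taking absolute values gives
\begin{equation}\label{eq:major}
 \Big|\int_\R\Lambda_n(a;v_1,\dots,v_n)\,dt\Big|\leq\int_{\R\times\T}\prod_{j=1}^n\big|a_j(D)v_j^\sharp\big|.
\end{equation}

\section{Strichartz Estimates}\label{sec:3}
We need two bilinear estimates, and both come from a count. The curvature weight in the first count is familiar from the Strichartz estimates of \cite{KPV91} on the line.

\begin{lemma}\label{lem:count}
Let $k\in\Z$, $\tau\in\R$, $0<\delta\leq1$ and $\phi(x):=\omega(x)+\omega(k-x)$. Then
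\begin{equation}\label{eq:count1}
 \sum_{n\in\Z}\jb n^{\alpha-1}\jb{\tau-\delta\phi(n)}^{-\gamma}\lesssim\delta^{-1/2}.
\end{equation}
If $L\geq1$ and $\abs k\geq3L$, then
\begin{equation}\label{eq:count2}
 \sum_{\abs n\leq L}\jb{\tau-\delta\phi(n)}^{-\gamma}\lesssim1+\delta^{-1}L^{1-2\alpha\gamma}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\lambda\geq1$. Since $\phi$ is convex, the integers with $\abs{\tau-\delta\phi(n)}\leq\lambda$ fill at most two intervals $[n_0,n_1]$, on each of which $\phi$ is monotone. Suppose $n_0<n_1$, and put $J:=\max(\abs{n_0},\abs{n_1})$. On this interval $\phi''\geq\omega''\gtrsim J^{2\alpha-2}$ and $\phi'$ does not change sign, so
\begin{equation*}
 (n_1-n_0)^2J^{2\alpha-2}\lesssim\abs{\phi(n_1)-\phi(n_0)}\leq2\lambda/\delta.
\end{equation*}
Moreover,
\begin{equation*}
 \sum_{n=n_0}^{n_1}\jb n^{\alpha-1}\lesssim(n_1-n_0)J^{\alpha-1}.
\end{equation*}
Indeed, if $n_1-n_0\leq J/2$ then every $\abs n\geq J/2$, and otherwise we bound the sum by $CJ^\alpha$. Thus the sum is $O((\lambda/\delta)^{1/2})$, which is also true when $n_0=n_1$. Multiplying by $\lambda^{-\gamma}$ and summing over $\lambda=1,2,4,\dots$ gives \eqref{eq:count1}, because $\gamma>\frac12$.

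For \eqref{eq:count2}, note that $\abs{\phi'}\geq\omega'(2L)-\omega'(L)\gtrsim L^{2\alpha-1}$ on $[-L,L]$. The numbers $\delta\phi(n)$, $\abs n\leq L$, are therefore separated by $c\delta L^{2\alpha-1}$. Since $\gamma<1$, the sum is at most a constant times
\begin{equation*}
 1+\sum_{1\leq j\leq3L}(j\delta L^{2\alpha-1})^{-\gamma}\lesssim1+\delta^{-\gamma}L^{1-2\alpha\gamma}.\qedhere
\end{equation*}
\end{proof}

The passage to Bourgain spaces is the usual Cauchy--Schwarz argument \cite{Bourgain,KPV96}. Dyadic versions of the next estimates appear in \cite[\S3]{MS}.

\begin{lemma}\label{lem:bilinear}
For $0<\delta\leq1$ and $L\geq1$,
\begin{align}
 \norm{v_1v_2}_{L^2_{t,x}}^2&\lesssim\delta^{-1/2}\norm{v_1}_{X^{0,1-b}_\delta}^2\norm{v_2}_{X^{\sigma,b}_\delta}^2,\label{eq:bil1}\\
 \norm{P_{>4L}v_1\,P_{\leq L}v_2}_{L^2_{t,x}}^2&\lesssim(1+\delta^{-1}L^{1-2\alpha\gamma})\norm{v_1}_{X^{0,1-b}_\delta}^2\norm{v_2}_{X^{0,b}_\delta}^2.\label{eq:bil2}
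\end{align}
\end{lemma}
\begin{proof}
Apply Plancherel's theorem, and then Cauchy--Schwarz in the convolution $\sum_n\int\tilde v_1(\tau-\tau',k-n)\tilde v_2(\tau',n)\,d\tau'$. The constant in \eqref{eq:bil1} is then bounded by a multiple of
\begin{equation*}
 \sup_{\tau,k}\sum_n\jb n^{-2\sigma}\int_\R\jb{\tau-\tau'-\delta\omega(k-n)}^{-\gamma}\jb{\tau'-\delta\omega(n)}^{-2b}\,d\tau'.
\end{equation*}
Since $0<\gamma<1<2b$, the integral is $O(\jb{\tau-\delta\phi(n)}^{-\gamma})$. As $-2\sigma=\alpha-1$, the claim follows from \eqref{eq:count1}. For \eqref{eq:bil2} the factor $\jb n^{-2\sigma}$ is absent, only $\abs n\leq L$ and $\abs k\geq3L$ occur, and we use \eqref{eq:count2}.
\end{proof}

In particular $X^{\sigma,b}_\delta\subset L^4_{t,x}$, so the nonlinearity in \eqref{eq:duhamel} is well defined.

\section{Proof of Theorem \ref{thm:main}}\label{sec:4}
There are three steps. We construct solutions on short intervals, correct $\norm u_w^2$ by a small quartic term, and show that the corrected quantity barely changes over one such interval.

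\subsection{Local bounds for solutions}
\begin{lemma}\label{lem:trilinear}
For every weight $q$ and $0<\delta\leq1$,
\begin{equation*}
 \norm{v_1\overline{v_2}v_3}_{X^{q,b-1}_\delta}\lesssim\delta^{-1/2}\sum_{j=1}^3\norm{v_j}_{X^{q,b}_\delta}\prod_{l\neq j}\norm{v_l}_{X^{\sigma,b}_\delta}.
\end{equation*}
\end{lemma}
\begin{proof}
By duality we must bound $\int\Lambda_4(q(k_4);v_1,v_2,v_3,z)\,dt$ for $\norm z_{X^{0,1-b}_\delta}=1$. Split $\Gamma_4$ according to which of $\abs{k_1},\abs{k_2},\abs{k_3}$ is largest. If it is $\abs{k_1}$, then $q(k_4)\leq\kappa q(k_1)$, and by \eqref{eq:major} the contribution is at most
\begin{equation*}
 \kappa\,\|(q(D)v_1^\sharp)\,v_2^\sharp\|_{L^2_{t,x}}\|z^\sharp v_3^\sharp\|_{L^2_{t,x}}.
\end{equation*}
Now apply \eqref{eq:bil1} twice, noting that $1-b<b$. The other two cases are identical.
\end{proof}

\begin{lemma}\label{lem:local}
Let $0<\delta\leq1$.
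\begin{itemize}
\item[(a)] For every weight $q$ there exists $c=c(\alpha,\kappa)>0$ with the following property. If $u_0\in H^\sigma\cap H^q$ and $\delta^{1/2}\norm{u_0}_{H^\sigma}^2\leq c$, then there is a solution $u$ in $H^\sigma$ on $[0,\delta]$. Moreover, $u(\delta t)=v(t)$ for $0\leq t\leq1$, where $\norm v_{X^{q,b}_\delta}\lesssim\norm{u_0}_q$.
\item[(b)] For every $s\geq\sigma$ there exists $c=c(\alpha,s)>0$ such that, for data with $\delta^{1/2}(\norm{u_0}_{H^s}^2+\norm{u_0'}_{H^s}^2)\leq c$, these solutions satisfy
\begin{equation*}
 \sup_{0\leq t\leq\delta}\norm{u(t)-u'(t)}_{H^s}\leq C(\alpha,s)\norm{u_0-u_0'}_{H^s}.
\end{equation*}
\item[(c)] Two solutions in $H^\sigma$ on $[0,T]$ with the same datum coincide.
\end{itemize}
\end{lemma}
\begin{proof}
Define
\begin{equation*}
 \Phi v:=\eta(t)\Big(S(\delta t)u_0+i\mu\delta\int_0^tS(\delta(t-t'))\abs{v(t')}^2v(t')\,dt'\Big).
\end{equation*}
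Lemmata \ref{lem:linear}(b) and \ref{lem:trilinear} give
\begin{equation*}
 \norm{\Phi v}_{X^{q,b}_\delta}\leq C\norm{u_0}_q+C\delta^{1/2}\norm v_{X^{\sigma,b}_\delta}^2\norm v_{X^{q,b}_\delta},
\end{equation*}
and the same bound with $\jb k^\sigma$ in place of $q$. For $s\geq\sigma$ they also give
\begin{equation}\label{eq:diff}
 \norm{\Phi v-\Phi v'}_{X^{s,b}_\delta}\leq C_s\delta^{1/2}\big(\norm v_{X^{s,b}_\delta}^2+\norm{v'}_{X^{s,b}_\delta}^2\big)\norm{v-v'}_{X^{s,b}_\delta}.
\end{equation}
For small $c$, the map $\Phi$ is therefore a contraction, in the $X^{\sigma,b}_\delta$ metric, of
\begin{equation*}
 \big\{v:\ \norm v_{X^{\sigma,b}_\delta}\leq2C\norm{u_0}_{H^\sigma},\ \norm v_{X^{q,b}_\delta}\leq2C\norm{u_0}_q\big\}.
\end{equation*}
This set is closed by Fatou's lemma. The fixed point $v$ proves (a), with $u(t)=v(t/\delta)$. For (b), take $q=\jb k^s$ and subtract the two fixed point equations. This adds $C\norm{u_0-u_0'}_{H^s}$ to the right side of \eqref{eq:diff}, and the other term is absorbed on the left.

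For (c), let $u,u'\in X^{\sigma,b}_1$ extend the two solutions, and put $v=\eta(t)u(\delta t)$, $v'=\eta(t)u'(\delta t)$ with $\delta\leq\min(1,T)$. Their $X^{\sigma,b}_\delta$ norms are bounded uniformly in $\delta$ by Lemma \ref{lem:linear}(e). On $[0,1]$ we have $v-v'=\Phi v-\Phi v'$. If $z$ is any extension of $(v-v')|_{[0,1]}$, then also $\abs v^2v-\abs{v'}^2v'=z\overline vv+v'\overline zv+v'\overline{v'}z$ on $[0,1]$. As in \eqref{eq:diff}, the infimum $d$ of $\norm z_{X^{\sigma,b}_\delta}$ over such $z$ satisfies $d\leq C(u,u')\delta^{1/2}d$. Hence $u=u'$ on $[0,\delta]$ for small $\delta$. The same argument applies at any time where $u$ and $u'$ agree, so they agree on $[0,T]$ by continuity.
\end{proof}

\subsection{The modified energy}
For $k\in\Gamma_4$, put $a:=k_1-k_2=k_4-k_3$ and $a':=k_3-k_2$. For $f=\omega$ and $f=g$ we have, as in \cite{DET},
\begin{equation}\label{eq:Omega}
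 \Omega_f:=f(k_1)-f(k_2)+f(k_3)-f(k_4)=-\int_0^a\!\!\int_0^{a'}f''(k_2+x+y)\,dy\,dx.
\end{equation}
Since $\omega''>0$, the function $\Omega_\omega$ vanishes only if $aa'=0$, and then $\Omega_g=0$ too. Define
\begin{equation*}
 M_4:=\begin{cases}\Omega_g/\Omega_\omega&\text{if }aa'\neq0,\\ \one_{\{\abs{k_1^\star}\leq N\}}&\text{if }aa'=0,\end{cases}
 \qquad E(f):=\norm f_w^2+\frac\mu2K^{-2\alpha}\Lambda_4(M_4;f).
\end{equation*}
Then $M_4\Omega_\omega=\Omega_g$ on $\Gamma_4$, and $M_4=1$ whenever $\abs{k_1^\star}\leq N$. The functional $E$ is real, because $M_4(k_2,k_1,k_4,k_3)=M_4(k_1,k_2,k_3,k_4)$.

\begin{lemma}\label{lem:M4}
There exists a constant $C=C(\alpha)>0$ such that, on $\Gamma_4$,
\begin{equation*}
 \abs{M_4}\leq C\rho(k_1^\star)^{2\alpha-1}\rho(k_3^\star)^\alpha.
\end{equation*}
\end{lemma}
\begin{proof}
We may assume that $L:=\abs{k_1^\star}>N$ and, exchanging $k_1$ and $k_3$ if necessary, that $0<\abs a\leq\abs{a'}$. The points $k_2+x+y$ in \eqref{eq:Omega} fill the convex hull of $k_1,\dots,k_4$. This is a subinterval of $[-L,L]$ of length at most $2\abs{a'}$, with an endpoint at $L$ or $-L$.

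If $\abs{a'}\leq L/4$, all these points have modulus at least $L/2$. Then \eqref{eq:g} and \eqref{eq:Omega} give $\abs{M_4}\lesssim\rho(L)^{3\alpha-1}\leq\rho(L)^{2\alpha-1}\rho(k_3^\star)^\alpha$.

If $\abs{a'}>L/4$, then \eqref{eq:Omega} gives $\abs{\Omega_\omega}\gtrsim\abs{aa'}L^{2\alpha-2}\gtrsim\abs aL^{2\alpha-1}$. For $0\leq x<y$, the mean of the nonincreasing function $\rho^\alpha$ over $[x,y]$ is at most its mean over $[0,y]$, which is at most $\rho(y)^\alpha/(1-\alpha)$. Since $g$ is even, \eqref{eq:g} therefore implies
\begin{equation*}
 \abs{g(x)-g(y)}\lesssim\abs{x-y}N^{2\alpha-1}\rho\big(\max(\abs x,\abs y)\big)^\alpha\qquad\text{for all }x,y\in\R.
\end{equation*}
Each of the pairs $(k_1,k_2)$ and $(k_3,k_4)$ has difference $\pm a$ and contains an entry of modulus at least $\abs{k_3^\star}$. Hence $\abs{\Omega_g}\lesssim\abs aN^{2\alpha-1}\rho(k_3^\star)^\alpha$, and we divide by $\abs{\Omega_\omega}$.
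\end{proof}

\begin{lemma}\label{lem:small}
The functional $E$ is continuous on $H^\sigma$, and
\begin{equation*}
 \big|E(f)-\norm f_w^2\big|\lesssim K^{1-2\alpha}\norm f_w^4.
\end{equation*}
\end{lemma}
\begin{proof}
Lemma \ref{lem:M4} gives $\abs{M_4}\lesssim\rho(k_3^\star)^{3\alpha-1}\leq m(k_3^\star)m(k_4^\star)$. Apply Young's inequality, with the two highest frequencies in $\ell^2$ and the other two in $\ell^1$. By \eqref{eq:l1}, we get $\abs{\Lambda_4(M_4;f_1,\dots,f_4)}\lesssim K\prod_j\norm{f_j}_w$. Both claims follow.
\end{proof}

\subsection{Growth of $E$}
From now on the time step is $\delta:=1/K$.

\begin{lemma}\label{lem:growth}
There exists a constant $c_1=c_1(\alpha)>0$ such that the following holds. If $u_0\in H^\sigma$ and $K^{\frac12-\alpha}\norm{u_0}_w^2\leq c_1$, then the solution exists on $[0,\delta]$, satisfies $\norm{u(t)}_w\lesssim\norm{u_0}_w$ there, and
\begin{equation*}
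 \abs{E(u(\delta))-E(u_0)}\lesssim\delta N^{-\theta/2}\norm{u_0}_w^6.
\end{equation*}
\end{lemma}
\begin{proof}
Put $A:=\norm{u_0}_w$. By \eqref{eq:w}, $\delta^{1/2}\norm{u_0}_{H^\sigma}^2\lesssim K^{2\sigma-\frac12}A^2\leq c_1$. For small $c_1$, Lemma \ref{lem:local}(a) therefore gives a solution with $u(\delta t)=v(t)$ on $[0,1]$ and $\norm v_{X^{w,b}_\delta}\lesssim A$. By Lemma \ref{lem:local}(b) and the continuity of $E$, it suffices to prove the last claim when $u_0$ is a trigonometric polynomial. Lemma \ref{lem:local}(a) with $q=\jb k^3$ then shows that $u\in C^0([0,\delta];H^3)\cap C^1([0,\delta];H^1)$, which justifies the following computation.

The equation reads $\partial_tu=i\omega(D)u+i\mu\abs u^2u$. Differentiating, and symmetrizing the first identity, we find
\begin{align*}
 \partial_t\norm u_w^2&=-\frac{i\mu}2K^{-2\alpha}\Lambda_4(\Omega_g;u),\\
 \partial_t\Lambda_4(M_4;u)&=i\Lambda_4(M_4\Omega_\omega;u)+i\mu\Lambda_6(M_6;u),
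\end{align*}
where
\begin{align*}
 M_6:={}&M_4(k_1-k_2+k_3,k_4,k_5,k_6)-M_4(k_1,k_2-k_3+k_4,k_5,k_6)\\
 &+M_4(k_1,k_2,k_3-k_4+k_5,k_6)-M_4(k_1,k_2,k_3,k_4-k_5+k_6).
\end{align*}
The quartic terms cancel in $\partial_tE(u)$, so
\begin{equation}\label{eq:increment}
 E(u(\delta))-E(u_0)=\frac i2\,\delta K^{-2\alpha}\int_0^1\Lambda_6(M_6;v(t))\,dt.
\end{equation}

We claim that, with $w_+:=w\one_{\{\abs k>N/15\}}$,
\begin{equation}\label{eq:M6}
 \abs{M_6}\lesssim N^{-2\sigma}w_+(k_1^\star)w_+(k_2^\star)m(k_5^\star)m(k_6^\star)\qquad\text{on }\Gamma_6.
\end{equation}
If $\abs{k_1^\star}\leq N/3$, then $M_6=1-1+1-1=0$. Otherwise $\abs{k_2^\star}\geq\abs{k_1^\star}/5>N/15$, and \eqref{eq:w} gives
\begin{equation*}
 N^{-2\sigma}w_+(k_1^\star)w_+(k_2^\star)\gtrsim\rho(k_1^\star)^{-2\sigma}\geq\rho(k_5^\star)^{-2\sigma}.
\end{equation*}
Each $M_4$ in $M_6$ has three of the original six frequencies among its arguments. In modulus, its largest argument is therefore at least $\abs{k_5^\star}$, and its third largest is at least $\abs{k_6^\star}$. By Lemma \ref{lem:M4} and the identity $2\alpha-1=\alpha-2\sigma$,
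\begin{equation*}
 \abs{M_6}\lesssim\rho(k_5^\star)^{-2\sigma}\rho(k_5^\star)^\alpha\rho(k_6^\star)^\alpha.
\end{equation*}
Since $\rho^\alpha\leq m$, this proves \eqref{eq:M6}.

Now split $\Gamma_6$ according to the ordering of $\abs{k_1},\dots,\abs{k_6}$. On each piece, attach the cutoff $\one_{[0,1]}(t)$ to the factor of highest frequency. Put
\begin{equation*}
 V:=v^\sharp,\qquad W_1:=w_+(D)(\one_{[0,1]}v)^\sharp,\qquad W_2:=w_+(D)V.
\end{equation*}
By \eqref{eq:M6}, \eqref{eq:major} and H\"older's inequality,
\begin{equation}\label{eq:holder}
 \Big|\int_0^1\Lambda_6(M_6;v)\,dt\Big|\lesssim N^{-2\sigma}\norm{W_1V}_{L^2_{t,x}}\norm{W_2V}_{L^2_{t,x}}\norm{m(D)V}_{L^\infty_{t,x}}^2.
\end{equation}
Lemma \ref{lem:linear}(a) and \eqref{eq:l1} give $\norm{m(D)V}_{L^\infty_{t,x}}^2\lesssim KA^2$. Next, let $L:=N/60$. Then $W_j=P_{>4L}W_j$, and $\norm{W_j}_{X^{0,1-b}_\delta}\lesssim A$ by Lemma \ref{lem:linear}(c). Also $\norm{P_{>L}V}_{X^{\sigma,b}_\delta}\lesssim A$ by \eqref{eq:w}. Applying \eqref{eq:bil1} to $W_jP_{>L}V$ and \eqref{eq:bil2} to $W_jP_{\leq L}V$, we obtain
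\begin{equation*}
 \norm{W_jV}_{L^2_{t,x}}^2\lesssim\big(K^{1/2}+KN^{1-2\alpha\gamma}\big)A^4,\qquad j=1,2.
\end{equation*}
Together with \eqref{eq:increment}, \eqref{eq:holder} and \eqref{eq:K}, this yields
\begin{equation*}
 \abs{E(u(\delta))-E(u_0)}\lesssim\delta\big(K^{3/2}N^{-2\alpha}+K^2N^{1-2\alpha-2\alpha\gamma}\big)A^6.
\end{equation*}
Finally, recall that $K^2=N^{4\alpha-1-\theta}$. The first term in parentheses is at most $KN^{\frac12-2\alpha}=N^{-\theta/2}$. The second equals $N^{2\alpha(1-\gamma)-\theta}=N^{\alpha\theta/2-\theta}\leq N^{-\theta/2}$.
\end{proof}

It remains to iterate.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\norm{u_0}_{H^\sigma}\leq R$ and $T>0$. By \eqref{eq:w}, we have $\norm{u_0}_w\leq A$ for some $A=A(\alpha,R)$ independent of $N$. Take $N:=C_1(1+T)^{2/\theta}$, where $C_1=C_1(\alpha,R)$ is large. In particular we require $K^{\frac12-\alpha}(2A)^2\leq c_1$.

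We claim that, for every integer $j\geq0$ with $j\delta\leq T+1$, the solution exists up to time $j\delta$ and $\norm{u(j\delta)}_w\leq2A$. This is clear for $j=0$. Suppose it holds for all indices smaller than $j$. Then Lemma \ref{lem:growth} applies on each of the first $j$ steps, so $u$ exists up to time $j\delta$ and $\norm{u(t)}_w\lesssim A$ on $[0,j\delta]$. Adding the $j$ increments of $E$, and using Lemma \ref{lem:small} at the times $0$ and $j\delta$, we get
\begin{equation*}
 \norm{u(j\delta)}_w^2\leq A^2+CK^{1-2\alpha}A^4+C(1+T)N^{-\theta/2}A^6\leq4A^2,
\end{equation*}
provided $C_1$ is large enough. This proves the claim. Thus $u$ exists on $[0,T]$, and by \eqref{eq:w},
\begin{equation*}
 \sup_{0\leq t\leq T}\norm{u(t)}_{H^\sigma}\lesssim K^\sigma A\leq N^\sigma A.
\end{equation*}
This is \eqref{eq:poly}, since $2\sigma/\theta=\alpha(1-\alpha)/(2\alpha-1)^2$. Uniqueness is Lemma \ref{lem:local}(c).

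Now let $s\geq\sigma$ and $\norm{u_0}_{H^s}\leq R$. The time step in Lemma \ref{lem:local}(a) with $q=\jb k^s$ is determined by $\alpha$, $s$ and the $H^\sigma$ norm, which we have just bounded on $[0,T]$. Finitely many applications of that lemma show that $u$ is a solution in $H^s$ on $[0,T]$, with $\norm{u(t)}_{H^s}\leq C(\alpha,s,R,T)$. Given this bound, finitely many applications of Lemma \ref{lem:local}(b) show that the data-to-solution map is Lipschitz on the ball of radius $R$ in $H^s$.
\end{proof}

\end{document}
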